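\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathrm{M}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{Hodge theory for Euler characteristics of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Riemann--Roch formula for adjoint bundles on the permutohedral variety in which the Todd class is replaced by the Chern class of a nef tautological class, that of a Dilworth truncation. This makes the Hodge theory of combinatorial projective bundles applicable to Euler characteristics. We deduce that the $K$-polynomial of the external activity complex of any tuple of matroids has log-concave coefficients, and that the numerical form of Kodaira vanishing holds on the flag bundles of every matroid.
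\end{abstract}

\maketitle

\section{Introduction}

Let $E=\{1,\dotsc,n\}$ with $n\ge 2$, and let $X$ be the permutohedral toric variety of dimension $n-1$. A subspace $L\subseteq\mathbb{C}^n$ determines a subbundle $\cS$ of $\mathcal{O}_X^{\oplus n}$, whose fiber over a point $t$ of the torus is $t^{-1}L$, and a quotient bundle $\cQ$. The $K$-classes of these bundles depend only on the matroid $\M$ of $L$, and Berget, Eur, Spink, and Tseng \cite{BEST} defined classes $\cS_\M$ and $\cQ_\M$ for every matroid.

The bundles $\cS^\vee$ and $\cQ$ are globally generated, and this has consequences of two kinds. Hodge theory constrains their Chern numbers, and vanishing theorems constrain their Euler characteristics. One would like both kinds of constraints to persist for non-realizable matroids.

For Chern numbers this is now well understood. Larson and Partida \cite{LP} proved the K\"ahler package for the rings which play the role of the projectivizations of tautological bundles. From this, Larson and Stapledon \cite{LS} deduced the positivity of Schur classes, and Li \cite{Li} deduced the positivity of Schubert classes of flag matroids together with many log-concavity statements.

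Less is known about Euler characteristics. The central example is the polynomial
\begin{equation}\label{eq:K}
\cK(V_1,\dotsc,V_k)=\chi\Big(X,\ \prod_{j=1}^k\ \sum_{i\ge0}(-V_j)^i\,{\textstyle\bigwedge^i}\cQ_{\M_j}^\vee\Big)
\end{equation}
attached to matroids $\M_1,\dotsc,\M_k$ on $E$ with no common loop. Berget and Fink \cite{BF24} for $k=2$, and Wang \cite{Wang} in general, showed that $\cK$ is the $K$-polynomial of a Cohen--Macaulay simplicial complex, the \emph{external activity complex}. This determines the signs of the coefficients of $\cK(1-U_1,\dotsc,1-U_k)$. Eur, Fink, and Larson \cite{EFL} used Cohen--Macaulay degenerations to determine the signs of the Euler characteristics of nef line bundles and their inverses on $K$-rings of matroids. These arguments do not give Hodge-theoretic inequalities, and they do not reach general Schur functors.

\medskip

In this paper we show that these Euler characteristics are themselves Chern numbers of nef classes, so that the Hodge theory of \cite{LP} applies to them. The nef classes include one which is not visible in the Euler characteristic.

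A \emph{polymatroid} on $E$ is a nondecreasing submodular function $g\colon 2^E\to\mathbb{Z}$ with $g(\emptyset)=0$. We identify a matroid with its rank function. A polymatroid has a tautological class $\cS_g^\vee$ of rank $g(E)$, whose determinant $\cL_g$ is a nef line bundle, and every nef line bundle on $X$ arises in this way. If $f$ is a polymatroid which is positive on nonempty sets, then the \emph{Dilworth truncation} of $f-1$ is the polymatroid
\begin{equation}\label{eq:rho}
\rho(S)=\min\Big\{\sum_{q=1}^m\big(f(A_q)-1\big)\ :\ S=A_1\sqcup\dotsb\sqcup A_m,\ A_q\neq\emptyset\Big\}.
\end{equation}
We set $d=f(E)-1-\rho(E)\ge0$.

Let $\alpha$ and $\beta$ be the two hyperplane classes in the Chow ring $A(X)$, and let $\varepsilon\colon K(X)\to A(X)$ be the exceptional isomorphism of \cite{BEST}. All of these objects are recalled in Section~\ref{ssec:pp}. The Riemann--Roch formula of \cite[Theorem D]{BEST} says that, for any $\Phi\in K(X)$,
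\begin{equation}\label{eq:BEST}
\chi(X,\omega_X\otimes\cL_f\otimes\Phi)=\deg\Big(\frac{c(\cS_f^\vee)}{1+\beta}\,\varepsilon(\Phi)\Big).
\end{equation}
The denominator prevents any direct use of positivity, see Example~\ref{ex:noteffective}. Our first result removes it.

\begin{theorem}\label{thm:RR}
Let $g_0,\dotsc,g_k$ be polymatroids on $E$ whose sum $f$ is positive on nonempty sets, and define $\rho$ and $d$ as above. Let $\Phi$ be an integer linear combination of classes of the form $\Sym^{a_1}\cS_{g_1}^\vee\otimes\dotsb\otimes\Sym^{a_k}\cS_{g_k}^\vee$. Then
\[\chi(X,\omega_X\otimes\cL_f\otimes\Phi)=(-1)^d\deg\big(\alpha^d\,c(\cS_\rho^\vee)\,\varepsilon(\Phi)\big).\]
If $\cL_{g_0}$ is big and $d>0$, then both sides vanish.
\end{theorem}

When $f$ is a sum of matroid rank functions, $\rho$ is the diagonal Dilworth truncation of \cite{BF24,Wang}, where its bases index the facets of the external activity complex. The new point is the appearance of its Chern classes. For $k=0$, the theorem reflects the classical fact that Dilworth truncation does not change the polyhedron defined by a submodular function \cite[Chapter 48]{Schrijver}.

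To state the consequences, call a homogeneous polynomial $\sum_u b_ux^u$ \emph{dually Lorentzian} \cite{RSW} if $\sum_u b_u\,x^{v-u}/(v-u)!$ is Lorentzian in the sense of \cite{BH}, or zero, for some exponent $v$ which bounds its support. Such a polynomial has nonnegative coefficients and M-convex support, and it satisfies $b_u^2\ge b_{u+\mathbf{e}_i-\mathbf{e}_j}b_{u-\mathbf{e}_i+\mathbf{e}_j}$ for all $u,i,j$.

Let $\M_1,\dotsc,\M_k$ be matroids of positive rank on $E$ with no common loop. Let $f$ be the sum of their rank functions, set $c=(k-1)n-\rho(E)$, and write
\[\cK(1-U_1,\dotsc,1-U_k)=\sum_{a\in\mathbb{N}^k}(-1)^{|a|-c}\,\kappa_a\,U^a.\]

\begin{theorem}\label{thm:K}
For every $a\in\mathbb{N}^k$, we have
\begin{equation}\label{eq:kappa}
\kappa_a=\deg\Big(\alpha^d\,c_{|a|-c}(\cS_\rho^\vee)\prod_{j=1}^k c_{n-\rk(\M_j)-a_j}(\cQ_{\M_j})\Big).
\end{equation}
The polynomial $\sum_a\kappa_a\,U_0^{(k-1)n-|a|}U^a$ is dually Lorentzian. In particular, $\kappa_a\ge0$, and $\kappa_a^2\ge\kappa_{a+v}\kappa_{a-v}$ for $v=\mathbf{e}_i$ and for $v=\mathbf{e}_i-\mathbf{e}_j$.
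\end{theorem}

The inequality $\kappa_a\ge0$ is the sign theorem of \cite{BF24} and \cite{Wang}, which is reproved here without constructing a simplicial complex. As far as we know, log-concavity was known only for the terms of lowest degree, which are ordinary Chern numbers. The $\kappa_a$ are in fact the multidegrees of a ring with the whole K\"ahler package, see Proposition~\ref{prop:ring}. For flag matroids we obtain the following refinement.

\begin{theorem}\label{thm:schubert}
Suppose that $\M_j$ is a quotient of $\M_{j+1}$ for each $j<k$. Then the coefficient of the Schubert polynomial $\fS_u(U)$ in $\cK(1-U_1,\dotsc,1-U_k)$ is zero or has sign $(-1)^{\ell(u)-c}$.
\end{theorem}

We now turn to vanishing theorems. Suppose first that $\M$ is realizable over $\mathbb{C}$, and consider the bundle of flags $V_1\subset\dotsb\subset V_k\subseteq\cS_\M$ with $\dim V_i=i$. By Bott's theorem, the pushforward of the relative canonical bundle twisted by a relatively ample line bundle is either zero or, up to a line bundle from the base, of the form $\det(\cS_\M^\vee)^{\otimes k}\otimes\mathbb{S}_\mu(\cS_\M^\vee)$. Here $\mathbb{S}_\mu$ is a Schur functor and $\mu$ has at most $k$ parts. Kodaira vanishing on the flag bundle therefore becomes Demailly's vanishing theorem \cite{Demailly} for these bundles.

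We prove the numerical form of this theorem for all matroids, and we allow the base to be a matroid as well. For a loopless matroid $\N$ on $E$, set
\[\chi(\N,\xi)=\sum_i(-1)^i\chi\big(X,{\textstyle\bigwedge^i}\cQ_\N^\vee\otimes\xi\big)\quad\text{and}\quad\omega_\N=\omega_X\otimes\det\cQ_\N.\]
When $\N$ is realizable, these are the Euler characteristic and the canonical bundle of its wonderful variety.

\begin{theorem}\label{thm:kodaira}
Let $\M$ be a matroid on $E$, let $\mu$ be a partition with at most $k$ parts, and let $g$ be a polymatroid such that $\cL_g$ is big. Set $\mathcal{E}=\cL_g\otimes\det(\cS_\M^\vee)^{\otimes k}\otimes\mathbb{S}_\mu(\cS_\M^\vee)$.
\begin{enumerate}
\item For every loopless matroid $\N$ on $E$, we have $\chi(\N,\omega_\N\otimes\mathcal{E})\ge0$.
\item The torus-equivariant Euler characteristic $\chi^T(X,\omega_X\otimes\mathcal{E})$ is a dually Lorentzian polynomial. In particular, its weight multiplicities are nonnegative and log-concave along root directions.
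\end{enumerate}
\end{theorem}

For $k=0$, part (1) is Serre dual to a result of \cite{EFL}. For the Boolean matroid and $\cL_g\cong\omega_X^{-1}$, part (2) recovers the log-concavity of Kostka numbers \cite{HMMS}.

\medskip

The proof of Theorem~\ref{thm:RR} is elementary. The class $\alpha^dc(\cS_\rho^\vee)$ is not equal, even up to sign, to the class which appears in \eqref{eq:BEST}. We pass from one to the other by adding boundary divisors one at a time, and we show that each divisor pairs to zero with $\Phi$ for degree reasons. This step uses that $f$ contains one copy of $g_j$ for each symmetric power in $\Phi$, which explains the exponent $k$ in Theorem~\ref{thm:kodaira}. The remaining theorems then follow from the Hodge theory of \cite{LP}, in the form developed in \cite{LS,Li}. Theorems~\ref{thm:schubert} and~\ref{thm:kodaira} rely on the higher Hodge--Riemann relations.

The results have two limitations. The base is the permutohedral variety or a matroid, and not an arbitrary toric variety as in \cite{LP}. Also, when $\M_1=\dotsb=\M_k=\M$ and $k=\rk(\M)$, Berget and Fink \cite[Section 9]{BF22} conjecture that $\cK(1-U)$ alternates in the basis of Grothendieck polynomials. This is stronger than the alternation in the basis of Schur polynomials given by Theorem~\ref{thm:schubert}, and we do not prove it.

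\section{Orderings and a key computation}

We begin by describing the Chow ring and the $K$-ring of $X$ through localization, following \cite{BEST}. We then prove an equivariant version of Theorem~\ref{thm:RR}.

\subsection{Piecewise polynomials}\label{ssec:pp}

The torus-fixed points of $X$ correspond to the orderings $w=(w_1,\dotsc,w_n)$ of $E$. The cone of $w$ is $t_{w_1}\ge\dotsb\ge t_{w_n}$. A \emph{piecewise polynomial} is a family $\varphi=(\varphi_w)$ of polynomials in $t_1,\dotsc,t_n$ such that $\varphi_w\equiv\varphi_{w'}\pmod{t_a-t_b}$ whenever $w'$ is obtained from $w$ by exchanging adjacent entries $a$ and $b$. Set
\[\pi_w=\prod_{i=1}^{n-1}(t_{w_i}-t_{w_{i+1}})\quad\text{and}\quad\int_E\varphi=\sum_w\frac{\varphi_w}{\pi_w}.\]
This sum is a polynomial. The ring $A(X)$ is the quotient of the ring of piecewise polynomials by the ideal $(t_1,\dotsc,t_n)$, and $\deg(\varphi)$ is the constant term of $\int_E\varphi$. The nef classes $\alpha$ and $\beta$ are given by $\alpha_w=-t_{w_n}$ and $\beta_w=t_{w_1}$. We use the same notation for other nonempty ground sets.

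Equivariant $K$-classes are the families $\xi=(\xi_w)$ of Laurent polynomials in $T_1,\dotsc,T_n$ which satisfy the same congruences modulo $T_a-T_b$. Throughout, we set
\[T_e=1+t_e,\]
so $T_a-T_b=t_a-t_b$. Expanding in the variables $t_e$ gives the isomorphism $\varepsilon$. The canonical bundle is the family $T_{w_n}/T_{w_1}$. The localization formula reads $\chi^T(X,\xi)=\sum_w\xi_w/\prod_i(1-T_{w_{i+1}}/T_{w_i})$, and so
\begin{equation}\label{eq:loc}
\chi^T(X,\omega_X\otimes\xi)=T_1\dotsm T_n\int_E\frac{\xi_w}{T_{w_1}}.
\end{equation}
The ordinary Euler characteristic is obtained by setting each $T_e$ equal to $1$.

For any function $g\colon2^E\to\mathbb{Z}$ with $g(\emptyset)=0$, define $g(w)\in\mathbb{Z}^E$ by
\[g(w)_{w_i}=g(\{w_1,\dotsc,w_i\})-g(\{w_1,\dotsc,w_{i-1}\}).\]
Exchanging adjacent entries $a$ and $b$ of $w$ changes only the coordinates $a$ and $b$ of $g(w)$, and it preserves their sum. If $g$ is a polymatroid, then $g(w)\ge0$. At $w$, the class $\cS_g^\vee$ has the weight $T_e$, and the Chern root $t_e$, with multiplicity $g(w)_e$. The monomial $T^{g(w)}$ therefore represents both the line bundle $\cL_g$ and the total Chern class $c(\cS_g^\vee)$. The line bundle $\cL_g$ is big if and only if $\sum_qg(A_q)>g(E)$ for every partition of $E$ into at least two nonempty parts.

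For a matroid $\M$, the vector $\rk_\M(w)$ is the indicator vector of the lexicographically first basis $B_\M(w)$. The class $\cQ_\M$ has weights $T_e^{-1}$ and Chern roots $-t_e$ for $e\notin B_\M(w)$.

\subsection{Shuffles and Dilworth truncations}

The following lemma is the source of all of our vanishing statements.

\begin{lemma}\label{lem:shuffle}
Let $E=A_1\sqcup\dotsb\sqcup A_m$ be a partition into nonempty parts, fix an ordering $w^q$ of each $A_q$, and let $\operatorname{Sh}$ be the set of orderings of $E$ which induce $w^1,\dotsc,w^m$. If $\psi$ is a piecewise polynomial of degree at most $m-2$, then $\sum_{w\in\operatorname{Sh}}\psi_w/\pi_w=0$.
\end{lemma}

\begin{proof}
Let $R$ denote the sum. It has at worst simple poles, along the hyperplanes $t_a=t_b$. Suppose that $a$ and $b$ lie in different parts. The orderings in $\operatorname{Sh}$ in which $a$ and $b$ are adjacent come in pairs which differ by exchanging them, and the residues of the two terms in a pair cancel. Suppose instead that $a$ and $b$ both lie in $A_q$. If they are adjacent in some $w\in\operatorname{Sh}$, then they are adjacent in $w^q$.

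It follows that $R\cdot\pi_{w^1}\dotsm\pi_{w^m}$ is a polynomial. Its degree is at most $(m-2)-(n-1)+(n-m)=-1$, so it is zero.
\end{proof}

For the rest of this section, fix $g_0,\dotsc,g_k$, $f$, $\rho$, and $d$ as in Theorem~\ref{thm:RR}. The function $\rho$ is submodular by \cite[Theorem 48.2]{Schrijver}. It is nondecreasing because deleting an element from a partition does not increase the sum in \eqref{eq:rho}. Hence $\rho$ is a polymatroid.

\begin{lemma}\label{lem:split}
If $E=A_1\sqcup\dotsb\sqcup A_m$ attains the minimum defining $\rho(E)$, then $\rho(S)=\sum_q\rho(S\cap A_q)$ for all $S\subseteq E$.
\end{lemma}

\begin{proof}
We have $\rho(E)=\sum_q(f(A_q)-1)\ge\sum_q\rho(A_q)$. By subadditivity, it follows that $\rho(A)+\rho(A^c)=\rho(E)$ for each part $A$. Adding the inequalities
\begin{align*}
\rho(S)+\rho(A)&\ge\rho(S\cup A)+\rho(S\cap A),\\
\rho(S\cup A)+\rho(A^c)&\ge\rho(E)+\rho(S\cap A^c)
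\end{align*}
gives $\rho(S)\ge\rho(S\cap A)+\rho(S\cap A^c)$. The reverse inequality is subadditivity. Now split off the parts one at a time.
\end{proof}

Introduce formal variables $z_1,\dotsc,z_k$, and consider the generating function
\[H_w=\prod_{j=1}^k\prod_{e\in E}(1-z_jT_e)^{-g_j(w)_e}.\]
The coefficient of $z^a$ in $H$ is the equivariant class of $\bigotimes_j\Sym^{a_j}\cS_{g_j}^\vee$. The polymatroid $g_0$ enters the definition of $\rho$, but not that of $H$.

\begin{lemma}\label{lem:vanish}
We have $\int_ET^{\rho(w)}\,T_{w_n}^{\,i}\,H_w=0$ for $0\le i<d$. If $\cL_{g_0}$ is big and $d>0$, then this also holds for $i=d$.
\end{lemma}

\begin{proof}
Choose a partition $E=A_1\sqcup\dotsb\sqcup A_m$ which attains $\rho(E)$. Set $g_j'(S)=\sum_qg_j(S\cap A_q)$ and $\delta_j=g_j'(E)-g_j(E)\ge0$. Then
\begin{equation}\label{eq:defect}
d=m-1-(\delta_0+\delta_1+\dotsb+\delta_k).
\end{equation}
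Submodularity of $g_j$ gives $g_j'(w)_e\ge g_j(w)_e$ for all $w$ and $e$.

Let $H'$ be defined like $H$, with $g_j'$ in place of $g_j$. We factor the integrand as $T^{\rho(w)}H'_w\cdot\psi_w$, where
\[\psi_w=T_{w_n}^{\,i}\prod_{j=1}^k\prod_{e\in E}(1-z_jT_e)^{g'_j(w)_e-g_j(w)_e}.\]
By Lemma~\ref{lem:split}, the factor $T^{\rho(w)}H'_w$ depends only on the orderings which $w$ induces on the parts $A_q$. The coefficient of each monomial in $z$ in the factor $\psi$ is a piecewise polynomial of degree at most $i+\delta_1+\dotsb+\delta_k$. By \eqref{eq:defect}, this degree is at most $m-2$ as soon as $i<d+\delta_0$. For such $i$, the integral vanishes by Lemma~\ref{lem:shuffle}.

This proves the first claim. If $d>0$, then $m\ge2$. If moreover $\cL_{g_0}$ is big, then $\delta_0\ge1$, which gives the second claim.
\end{proof}

\subsection{The Riemann--Roch formula}

\begin{theorem}\label{thm:equivariant}
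Let $\Phi$ be a $\mathbb{Z}[T_1^{\pm1},\dotsc,T_n^{\pm1}]$-linear combination of the coefficients of $H$. Then
\[\chi^T(X,\omega_X\otimes\cL_f\otimes\Phi)=T_1\dotsm T_n\int_ET^{\rho(w)}\,(T_{w_n}-1)^d\,\Phi_w.\]
If $\cL_{g_0}$ is big and $d>0$, then both sides vanish.
\end{theorem}

\begin{proof}
By linearity, we may take $\Phi=H$. For a nonempty subset $S$ of $E$, let $H^S$ be the generating function of the restrictions of $g_1,\dotsc,g_k$ to $S$. For a function $p\colon2^E\to\mathbb{Z}$ with $p(\emptyset)=0$, set
\[I_S(p)=\int_ST^{p(w)}H^S_w,\]
where $w$ runs over the orderings of $S$. This depends only on the values of $p$ on subsets of $S$.

We first compute the effect of raising one value of $p$. Let $S$ be a proper subset of size $s\ge1$, and let $p^+$ be obtained from $p$ by adding $1$ to $p(S)$. If $\{w_1,\dotsc,w_s\}\neq S$, then $p^+(w)=p(w)$. Otherwise, $w$ is the concatenation of an ordering $w'$ of $S$ and an ordering $w''$ of $E\setminus S$, and
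\[\frac{T^{p^+(w)}-T^{p(w)}}{\pi_w}=\frac{T^{p(w)}}{\pi_w}\cdot\frac{T_{w_s}-T_{w_{s+1}}}{T_{w_{s+1}}}=\frac{T^{p(w)}}{\pi_{w'}\,\pi_{w''}\,T_{w_{s+1}}}.\]
Moreover, $T^{p(w)}H_w$ is the product of $T^{p(w')}H^S_{w'}$ and a factor which depends only on $w''$. Summing over $w'$ and $w''$, we see that $I_E(p^+)-I_E(p)$ is a multiple of $I_S(p)$. Thus
\begin{equation}\label{eq:step}
I_S(p)=0\quad\Longrightarrow\quad I_E(p^+)=I_E(p).
\end{equation}

Start with the function which equals $\rho$ on proper subsets and equals $f(E)-1$ on $E$. Visit the nonempty proper subsets $S$ in order of decreasing size, and raise the value at $S$ from $\rho(S)$ to $f(S)-1$, one unit at a time. Just before each step, the current function $p$ agrees with $\rho$ on the proper subsets of $S$, and $p(S)=\rho(S)+i$ with $0\le i<f(S)-1-\rho(S)$. Therefore
\[I_S(p)=\int_ST^{\rho(w)}\,T_{w_s}^{\,i}\,H^S_w.\]
Dilworth truncation commutes with restriction, so this vanishes by Lemma~\ref{lem:vanish} applied to the ground set $S$. By \eqref{eq:step}, the value of $I_E$ never changes.

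The first function in this process has $T^{p(w)}=T^{\rho(w)}T_{w_n}^{\,d}$. The last one equals $f-1$ on all nonempty sets, so it has $T^{p(w)}=T^{f(w)}/T_{w_1}$. Hence
\[\int_E\frac{T^{f(w)}}{T_{w_1}}\,H_w=\int_ET^{\rho(w)}\,T_{w_n}^{\,d}\,H_w.\]
By Lemma~\ref{lem:vanish}, we may replace $T_{w_n}^{\,d}$ by $(T_{w_n}-1)^d$, and the right side vanishes if $\cL_{g_0}$ is big and $d>0$. The theorem now follows from \eqref{eq:loc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RR}]
In Theorem~\ref{thm:equivariant}, take the constant term in $t_1,\dotsc,t_n$. The families $T^{\rho(w)}$, $T_{w_n}-1$, and $\Phi_w$ represent $c(\cS_\rho^\vee)$, $-\alpha$, and $\varepsilon(\Phi)$, respectively.
\end{proof}

\section{Proofs of the positivity theorems}

We first collect the consequences of Hodge theory that we need, and then combine them with the Riemann--Roch formula.

\subsection{Positivity in the Chow ring}

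If $\M_1,\dotsc,\M_k$ is a flag matroid as in Theorem~\ref{thm:schubert}, then $B_{\M_1}(w)\subseteq\dotsb\subseteq B_{\M_k}(w)$. We can therefore list the Chern roots of $\cQ_{\M_1}$ as $y_1,y_2,\dotsc$ so that the first $n-\rk(\M_j)$ of them are the roots of $\cQ_{\M_j}$. If all descents of a permutation $v$ are among the numbers $n-\rk(\M_j)$, then $\fS_v(y)$ is a well-defined class in $A(X)$.

We say that a class in $A(X)$ is a \emph{Schubert monomial} if it is a product of classes of the form $\fS_v(y)$, for various flag matroids, and Schur polynomials $s_\nu(\cS_g^\vee)$ in the Chern roots of $\cS_g^\vee$, for various polymatroids $g$. For example, $c_i(\cQ_\M)$, $c_i(\cS_g^\vee)$, and $\alpha=c_1(\cQ_{U_{n-1,n}})$ are Schubert monomials.

\begin{proposition}[\cite{LP,LS,Li}]\label{prop:chow}
Let $\Gamma$ be a Schubert monomial of degree $n-1-q$, where $q\ge0$.
\begin{enumerate}
\item For nef divisors $D_1,\dotsc,D_s$, the polynomial $\sum_{|i|=q}\deg(\Gamma D_1^{i_1}\dotsm D_s^{i_s})\,x^i/i!$ is Lorentzian or zero. In particular, $\deg(\Gamma)\ge0$ if $q=0$.
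\item If each of $\mathcal{G}_0,\dotsc,\mathcal{G}_k$ has the form $\cS_g^\vee$ or $\cQ_\M$, then
\[\sum_{|i|=q}\deg\big(\Gamma\,c_{i_0}(\mathcal{G}_0)\dotsm c_{i_k}(\mathcal{G}_k)\big)\,\frac{x^i}{i!}\]
is Lorentzian or zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider a flag matroid on a set $E'$ and an integral linear map $\phi$ to $\mathbb{R}^{E'}$ which sends each cone of the permutohedral fan into a cone of the normal fan of each constituent. Attach to each constituent the formal bundle with Chern roots $-\phi^*t_e$, where $e$ runs over a basis of minimum weight. By \cite[Theorem 1.6]{Li}, which rests on \cite[Theorem 1.4]{LP}, these bundles form a formally filtered nef flag.

For products of Schubert classes of such flags, statement (1) is \cite[Corollary 1.4]{Li}. Statement (2) is the case of \cite[Theorem 1.5]{Li} in which the factors of $\Gamma$ are left untwisted and each $\mathcal{G}_j$ contributes the derived classes of its top Chern class. It remains to present our classes in this form.

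Identify the ambient space of the permutohedral fan with the hyperplane $t_n=0$. For the classes $\cQ_{\M_j}$, take the dual flag matroid and let $\phi$ be the inclusion. For a polymatroid $g$, choose $m\ge\max_eg(\{e\})$, and let $\widehat g$ be the natural matroid of $g$ on $E\times[m]$. Its rank function is
\[\widehat g(S)=\min_{A\subseteq E}\big(g(A)+|S\setminus(A\times[m])|\big),\]
and $\widehat g(A\times[m])=g(A)$. Let $\phi(t)_{(e,i)}=-t_e$. On the cone of $w$, a greedy basis of minimum weight has $g(w)_e$ elements lying over $e$. The resulting Chern roots are those of $\cS_g^\vee$.
\end{proof}

To handle equivariant integrals, we convert them into degrees on a larger permutohedral variety. Let $\widetilde E=E\times[m]$. An ordering of $\widetilde E$ induces an ordering $w$ of $E$ by first occurrences. Let $\tau_e$ be the variable of the first copy of $e$. For a piecewise polynomial $\varphi$ on $E$, the family $\widetilde\varphi=\varphi_w(\tau_1,\dotsc,\tau_n)$ is a piecewise polynomial on $\widetilde E$.

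\begin{lemma}\label{lem:parallel}
The degree of $\widetilde\varphi$ is the coefficient of $(t_1\dotsm t_n)^{m-1}$ in $\int_E\varphi$.
\end{lemma}

\begin{proof}
First add a single copy $e'$ of one element $e$, with variable $x$. Inserting $e'$ directly after $w_i$ multiplies $1/\pi_w$ by
\[\frac{1}{t_{w_i}-x}-\frac{1}{t_{w_{i+1}}-x},\]
where the second term is omitted if $i=n$. The sum of these factors over all positions after $e$ is $1/(t_e-x)$. The orderings in which $e'$ precedes $e$ are treated symmetrically.

Adding a copy of $e$ therefore replaces $\int_E\varphi$ by its divided difference in the variable $t_e$. Adding $m-1$ copies replaces $t_e^u$ by the complete symmetric polynomial of degree $u-m+1$ in the variables of the $m$ copies. Its constant term is $1$ if $u=m-1$, and $0$ otherwise.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:K} and~\ref{thm:schubert}}

Write $r_j=\rk(\M_j)$ and $B_j=B_{\M_j}(w)$. We apply Section 2 with $g_0=0$ and $g_j=\rk_{\M_j}$. The definitions of $c$ and $d$ give
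\begin{equation}\label{eq:count}
\sum_{j=1}^k(n-r_j)=c+n-1-d.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
The dual of the class in \eqref{eq:K} is
\[\prod_{j=1}^k\prod_{e\notin B_j}(1-V_jT_e^{-1})=(T_1\dotsm T_n)^{-k}\,T^{f(w)}\,\Psi_w,\quad\text{where }\Psi_w=\prod_{j=1}^k\prod_{e\notin B_j}(T_e-V_j).\]
The identity
\begin{equation}\label{eq:complement}
\prod_{e\notin B_j}(1-z_jT_e)=\prod_{e\in E}(1-z_jT_e)\cdot\prod_{e\in B_j}(1-z_jT_e)^{-1}
\end{equation}
shows that the coefficient of each monomial in $V$ in $\Psi$ is a $\mathbb{Z}[T]$-linear combination of the coefficients of $H$. Serre duality and Theorem~\ref{thm:equivariant} now give
\begin{equation}\label{eq:master}
\cK(1-U)=(-1)^{n-1+d}\deg\Big(\alpha^d\,c(\cS_\rho^\vee)\prod_{j=1}^k\prod_{e\notin B_j}(U_j+t_e)\Big).
\end{equation}

The coefficient of $U^a$ in the double product is $\prod_j(-1)^{i_j}c_{i_j}(\cQ_{\M_j})$, where $i_j=n-r_j-a_j$. It pairs with $c_{i_0}(\cS_\rho^\vee)$ for $i_0=n-1-d-\sum_{j\ge1}i_j$, and the total sign is $(-1)^{i_0}$. By \eqref{eq:count}, we have $i_0=|a|-c$. This proves \eqref{eq:kappa}.

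The vector $(i_0,i_1,\dotsc,i_k)$ is obtained by subtracting the exponent $((k-1)n-|a|,a)$ from $(\rho(E),n-r_1,\dotsc,n-r_k)$. So the homogenized polynomial is dually Lorentzian by Proposition~\ref{prop:chow}(2) with $\Gamma=\alpha^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schubert}]
In terms of the roots $y_i$, the double product in \eqref{eq:master} is $\prod_j\prod_{i\le n-r_j}(U_j-y_i)$. This is the double Schubert polynomial of the dominant permutation $\sigma$ with code $(n-r_1,\dotsc,n-r_k)$. By the Cauchy formula \cite[Chapter VI]{Mac91}, it equals
\[\sum(-1)^{\ell(v)}\,\fS_u(U)\,\fS_v(y),\]
where the sum is over the factorizations $\sigma=v^{-1}u$ with $\ell(\sigma)=\ell(u)+\ell(v)$.

The double product is symmetric in $y_i$ and $y_{i+1}$ unless $i$ is one of the numbers $n-r_j$. The polynomials $\fS_u$ are linearly independent, and $u$ determines $v$. Hence every $v$ which occurs has its descents among these numbers.

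By \eqref{eq:count} and \eqref{eq:master}, the coefficient of $\fS_u(U)$ in $\cK(1-U)$ is either zero or
\[(-1)^{\ell(u)-c}\deg\big(\alpha^d\,c_{\ell(u)-c}(\cS_\rho^\vee)\,\fS_v(y)\big).\]
The degree is nonnegative by Proposition~\ref{prop:chow}(1).
\end{proof}

Formula \eqref{eq:kappa} can also be read inside a single iterated projective bundle ring. Note that $\rho(\{e\})\le k-1$ for all $e$. Define polynomials with coefficients in $A(X)$ by
\[P_0=\zeta_0\prod_{e\in E}(\zeta_0+t_e)^{k-1-\rho(w)_e}\quad\text{and}\quad P_j=\prod_{e\in B_j}(\zeta_j-t_e)\ \text{ for }1\le j\le k.\]
Let $R=A(X)_{\mathbb{R}}[\zeta_0,\dotsc,\zeta_k]/(P_0,\dotsc,P_k)$, with its natural degree map $\deg_R$.

\begin{proposition}\label{prop:ring}
The ring $R$ has the K\"ahler package with respect to the interior of the cone generated by the ample classes of $X$ and $\zeta_0,\dotsc,\zeta_k$. For $a\in\{0,\dotsc,n-1\}^k$, we have
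\[\kappa_a=\deg_R\big(\alpha^d\,\zeta_0^{|a|}\,\zeta_1^{n-1-a_1}\dotsm\zeta_k^{n-1-a_k}\big).\]
\end{proposition}

\begin{proof}
The first statement is a case of \cite[Theorem 3.9]{LP}, which proves the K\"ahler package for iterated projective bundle rings of pullbacks of tautological classes. The relation $P_j$ comes from $\M_j$ and the negation map. The relation $P_0$ comes from the dual of the natural matroid $\widehat\rho$ on $E\times[k-1]$ and the diagonal map, together with one extra coloop of weight zero.

For $j\ge1$, the pushforward of $\zeta_j^{r_j-1+i}$ is $c_i(\cQ_{\M_j})$. The polynomial $P_0$ has degree $c+1$, so the pushforward of $\zeta_0^{c+i}$ is the degree $i$ part of $\prod_e(1+t_e)^{\rho(w)_e-k+1}$. In $A(X)$, this is $c_i(\cS_\rho^\vee)$. Now apply \eqref{eq:kappa}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kodaira}}

Let $r=\rk(\M)$. We may assume that $\mu$ has at most $r$ parts, as otherwise $\mathcal{E}=0$. Write $s_\mu(T_B)$ for the Schur polynomial in the variables $T_e$ with $e\in B_\M(w)$. This family is the class of $\mathbb{S}_\mu(\cS_\M^\vee)$. By the Jacobi--Trudi formula, it is an integer linear combination of products of $k$ symmetric powers of $\cS_\M^\vee$.

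For (1), we apply Theorem~\ref{thm:equivariant} to the polymatroids $g_0=g$, $g_1=\dotsb=g_k=\rk_\M$, and $g_{k+1}=\rk_\N$. The class $\det\cQ_\N\otimes\sum_i(-1)^i\bigwedge^i\cQ_\N^\vee$ is
\[(T_1\dotsm T_n)^{-1}\,T^{\rk_\N(w)}\prod_{e\notin B_\N(w)}(1-T_e).\]
Therefore $\chi(\N,\omega_\N\otimes\mathcal{E})=\chi(X,\omega_X\otimes\cL_f\otimes\Phi)$, where
\[\Phi_w=s_\mu(T_B)\prod_{e\notin B_\N(w)}(1-T_e).\]
By \eqref{eq:complement}, this $\Phi$ is allowed in Theorem~\ref{thm:equivariant}. If $d>0$, then the Euler characteristic is zero because $\cL_g$ is big.

Suppose that $d=0$. We have $s_\mu(1+x_1,\dotsc,1+x_r)=\sum_\nu b_{\mu\nu}s_\nu(x)$, where $b_{\mu\nu}=\det\binom{\mu_i+r-i}{\nu_j+r-j}$ \cite[I.3, Example 10]{Mac95}. These binomial determinants are nonnegative \cite{GV}. Hence
\[\chi(\N,\omega_\N\otimes\mathcal{E})=\sum_{\nu}b_{\mu\nu}\deg\big(c_{n-\rk(\N)}(\cQ_\N)\,c_{\rk(\N)-1-|\nu|}(\cS_\rho^\vee)\,s_\nu(\cS_\M^\vee)\big),\]
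and every term is nonnegative by Proposition~\ref{prop:chow}(1).

For (2), we use the same polymatroids without $g_{k+1}$. If $d>0$, then the equivariant Euler characteristic is zero. If $d=0$, then it is equal to $T_1\dotsm T_n\cdot F(T)$, where
\[F(t)=\int_E\varphi\quad\text{and}\quad\varphi_w=t^{\rho(w)}s_\mu(t_B).\]
Here we use that $\pi_w$ is given by the same expression in the variables $T_e$ and in the variables $t_e$. The polynomial $F=\sum_ub_ut^u$ is homogeneous. Choose a positive integer $m$ which is larger than its degree.

For a polymatroid $p$ on $E$, let $\widetilde p$ be the polymatroid on $\widetilde E=E\times[m]$ whose value on a set is the value of $p$ on its projection. Then $\widetilde\varphi=c_{\rho(E)}(\cS_{\widetilde\rho}^\vee)\,s_\mu(\cS_{\widetilde\M}^\vee)$ is a Schubert monomial on $\widetilde E$. Each $\tau_e$ is a nef divisor, because it is the maximum of the coordinates of the copies of $e$. By Lemma~\ref{lem:parallel},
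\[\deg\big(\widetilde\varphi\,\tau_1^{i_1}\dotsm\tau_n^{i_n}\big)=b_{(m-1-i_1,\dotsc,m-1-i_n)}\]
for all $i\in\mathbb{N}^n$. Proposition~\ref{prop:chow}(1) now says that $F$ is dually Lorentzian, and so the same is true of $T_1\dotsm T_n\cdot F(T)$.\qed

\medskip

We finish with some examples. The first two express known nonnegative Euler characteristics as single Chern numbers.

\begin{example}
Let $\M$ be a connected matroid of rank $r$. The $\omega$-invariant of Fink, Shaw, and Speyer \cite{FSS} is $\omega(\M)=-\chi(X,\det\cQ_\M^\vee\otimes\bigwedge^r\cQ_\M^\vee)$. Its nonnegativity was proved in \cite{BF24} and again in \cite{EFL}. By Serre duality,
\[\omega(\M)=(-1)^n\chi\big(X,\omega_X\otimes\det(\cS_\M^\vee)^{\otimes2}\otimes{\textstyle\bigwedge^{n-2r}}\cQ_\M^\vee\big).\]
Theorem~\ref{thm:RR} with $g_0=g_1=\rk_\M$ gives
\[\omega(\M)=\deg\big(c_{2r-1}(\cS_\rho^\vee)\,c_{n-2r}(\cQ_\M)\big).\]
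Both sides are zero if $d>0$.
\end{example}

\begin{example}
Let $\N$ be a loopless matroid of rank $r$, let $\cL_g$ be big, and let $\rho$ be the Dilworth truncation of $g+\rk_\N-1$. Serre duality and the case $k=0$ of the proof above give
\[(-1)^{r-1}\chi(\N,\cL_g^{-1})=\deg\big(c_{n-r}(\cQ_\N)\,c_{r-1}(\cS_\rho^\vee)\big).\]
The class $c_{n-r}(\cQ_\N)$ is the Bergman class of $\N$. So this Euler characteristic, whose sign was found in \cite{EFL}, is the degree of one Chern class in the Chow ring of $\N$.
\end{example}

The last example shows that neither the truncation nor the determinant twist can be omitted.

\begin{example}\label{ex:noteffective}
Let $\M=U_{n-1,n}$, so $\cS_\M^\vee$ is the pullback of the twisted tangent bundle $\mathcal{T}(-1)$ along the map $X\to\mathbb{P}^{n-1}$ defined by $\alpha$. For $f=k\rk_\M$, the degree one part of $c(\cS_f^\vee)/(1+\beta)$ is $k\alpha-\beta$. Its product with the nef class $\alpha^{n-2}$ has degree $k-(n-1)$. So the class in \eqref{eq:BEST} is not effective when $k<n-1$.

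Now let $n=3$ and $\cL=\det\cS_\M^\vee$, which is nef and big. Then $\chi(X,\omega_X\otimes\cL\otimes\cS_\M^\vee)=\chi(\mathbb{P}^2,\mathcal{T}(-3))=-1$. So Theorem~\ref{thm:kodaira} fails without the factor $\det(\cS_\M^\vee)^{\otimes k}$.
\end{example}

\end{document}
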